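\documentclass[reqno,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linktocpage=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}[defi]{Example}
\newtheorem{syno}[defi]{Synopsis}
\newtheorem{rema}[defi]{Remark}
\newtheorem{situ}[defi]{Situation}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{{\mathbb F_q}}
\newcommand{\Fp}{{\mathbb F_p}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
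\newcommand{\D}{\mathrm D}
\newcommand{\HH}{\mathrm H}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\Weil}{\mathrm{Weil}}
\newcommand{\cons}{\mathrm{cons}}
\newcommand{\lis}{\mathrm{lis}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\IHom}{\underline{\mathrm{Hom}}}
\newcommand{\bx}{\boxtimes}
\newcommand{\lr}{\longrightarrow}
\newcommand{\isoto}{\stackrel{\cong}{\longrightarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{The categorical K\"unneth formula for Weil sheaves via graphs of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the categorical K\"unneth formula for lisse and constructible Weil sheaves due to Hemo, Richarz and Scholbach. It rests on generic base change and on the Zariski density of the graphs of the powers of Frobenius. The proof uses no fundamental groups and is the same for all coefficients prime to the characteristic. It shows that the geometrically unibranch hypothesis in the lisse case is unnecessary. Drinfeld's lemma comes out as a corollary, and we use it to recover the variant for $p$-torsion coefficients.
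\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The K\"unneth formula in \'etale cohomology computes the morphisms between external products $M_1\bx M_2$ of sheaves on a product of varieties. A \emph{categorical K\"unneth formula} asserts in addition that every sheaf on the product can be built from external products by taking cones and retracts. For constructible sheaves this is false. Hemo, Richarz and Scholbach \cite{HRS} proved that it becomes true over a finite field if all sheaves are required to be equivariant under the partial Frobenii.

Their proof starts from Drinfeld's lemma on \'etale fundamental groups \cite[Theorem~2.1]{Dri80} and transports it to derived categories in several stages. In this paper we prove the formula directly. We view a sheaf on a product as a family of sheaves on one factor, parametrized by the other. Frobenius equivariance forces this family to have essentially finitely many members, and the rest of the argument is formal.

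\subsection{Definitions and results}
Let $\Fq$ be a finite field of characteristic $p$ with algebraic closure $\F$. Let $X_1,\ldots,X_n$ be $\Fq$-schemes of finite type with product $X$. The $q$-Frobenius of $X_i$ induces an endomorphism $\phi_{X_i}$ of the $\F$-scheme $X_\F$.

\begin{defi}\label{def.Weil}
For $\bullet\in\{\lis,\cons\}$, the category of lisse, resp.~constructible \emph{Weil sheaves} with coefficients in $\Lambda$ is the $\infty$-category of simultaneous homotopy fixed points
\[
\D_\bullet\big(X_1^\Weil\times\ldots\times X_n^\Weil,\Lambda\big):=\Fix\big(\D_\bullet(X_\F,\Lambda),\phi_{X_1}^*,\ldots,\phi_{X_n}^*\big).
\]
\end{defi}

These are the categories studied in \cite{HRS}, see Remark~\ref{rem.comparison}. For $n=1$ they are the derived versions of those in \cite[D\'efinition~1.1.10]{Del80}.

\begin{theo}[Theorem~\ref{thm.text}]\label{thm.main}
Let $\Lambda$ be a finite ring of order prime to $p$, an algebraic extension $E\supset\Ql$ with $\ell\ne p$, or the ring of integers $\cO_E$ of such an extension. For all finite type $\Fq$-schemes $X_1,\ldots,X_n$ and $\bullet\in\{\lis,\cons\}$, the external tensor product is an equivalence
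\begin{equation}\label{eq.main}
\D_\bullet\big(X_1^\Weil,\Lambda\big)\otimes_{\Perf_\Lambda}\ldots\otimes_{\Perf_\Lambda}\D_\bullet\big(X_n^\Weil,\Lambda\big)\isoto\D_\bullet\big(X_1^\Weil\times\ldots\times X_n^\Weil,\Lambda\big).
\end{equation}
\end{theo}

This is \cite[Theorem~1.3]{HRS}, except that there the $X_i$ are assumed geometrically unibranch if $\bullet=\lis$ and $\Lambda=E$. The version \cite[Theorem~5.2]{HRS} contains one more case: lisse sheaves over a finite ring that is flat over $\ZZ/p^m$. We deduce it, without the flatness assumption, in Section~\ref{sec.ptorsion}.

The standard counterexample shows what has to be ruled out.

\begin{exam}[{compare \cite[Example~1.4]{HRS}}]
Let $M$ be the rank one local system on $\mathbb A^1_\F\times\mathbb A^1_\F$ defined by the cover $t^p-t=xy$ and a non-trivial character $\Fp\to E^\times$. Its fibers $M_y$, $y\in\F$, are pairwise non-isomorphic local systems on $\mathbb A^1_\F$. In contrast, if a complex is built from finitely many external products, then only finitely many irreducible constituents occur in its fibers at the generic point of $\mathbb A^1_\F$.
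\end{exam}

The proof of essential surjectivity has three steps. Let $M$ be a Weil sheaf, regarded as a family over $Y=X_n$ with fibers $M_y$, $y\in Y(\F)$.
\begin{enumerate}
\item By generic base change, the condition that $M_{y_2}$ be a retract of a sum of copies of $M_{y_1}$ is constructible on a dense open subset of $Y_\F\times Y_\F$. It holds on the graphs of all powers of Frobenius, and these are dense. It follows that all fibers are retracts of sums of copies of a single object $A$ (Proposition~\ref{prop.fibers}).
\item Hence the universal map $A\bx B\to M$ is split surjective on general fibers. We pass to its cone and repeat. Since $Y$ has finite cohomological dimension, after finitely many steps this exhibits $M$, over a dense open subset of $Y$, as a retract of an iterated extension of external products. Induction on $\dim Y$ gives the constructible case (Section~\ref{sec.surj}).
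\item If $M$ is lisse, then all objects in this construction are dualizable, and there is no need to shrink $Y$ (Section~\ref{sec.lisse}).
\end{enumerate}
From \'etale cohomology we use only the general facts listed in Synopsis~\ref{syno}, none of which involves Frobenius.

For comparison, the proof in \cite{HRS} takes Drinfeld's lemma as an input (see \cite{Lau04,Ked19,SW20,Zha24} for proofs) and extends it to $\ell$-adic representations of Weil groups following Drinfeld and Xue \cite{Xue20}. It further uses a classification of partial-Frobenius invariant subsets, a dictionary between sheaves and representations of Weil groupoids, a factorization result for representations of product groups, and \'etale descent for the essential image. Finite and $\ell$-adic coefficients are treated separately. None of this is needed for the proof of Theorem~\ref{thm.main} given here. Drinfeld's lemma is instead a consequence (Corollary~\ref{cor.Drinfeld}).

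\begin{rema}
Several ingredients have appeared before. Full faithfulness is proved as in \cite[Section~A.2]{GKRV} and \cite[Proposition~5.7]{HRS}. The density of the graphs of Frobenius is well known. It is an elementary special case of a theorem of Hrushovski \cite[Corollary~0.2]{Var18}, and is closely related to the description of invariant subsets in \cite[Lemma~9.2.1]{Lau04}, \cite[Lemme~8.12]{Laf18} and \cite[Proposition~4.8]{HRS}. Evaluation maps as in step (2) are familiar from the seesaw theorem and from K\"unneth formulas for fundamental group schemes of proper varieties (see, for example, \cite{LT26}); a version for representations is \cite[Proposition~5.12]{HRS}. Lemma~\ref{lem.ghost} is a form of the ghost lemma, which goes back to Kelly \cite{Kel65}. It plays the role of the compactness argument in \cite[Lemma~5.13]{HRS}. What we have not found in the literature is step (1), its use as a substitute for Drinfeld's lemma, and the deduction of the lisse case from the constructible one.
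\end{rema}

\section{Recollections on \texorpdfstring{$\infty$}{infinity}-categories}\label{sec.recollections}

In this section $\Lambda$ is a commutative ring. Categories are idempotent complete stable $\Lambda$-linear $\infty$-categories, and $\Hom$ denotes the mapping complex. A full subcategory is \emph{thick} if it is closed under shifts, cones and retracts.

\subsection{Monoidal aspects}\label{sec.monoidal}
The tensor product $\cA\otimes_{\Perf_\Lambda}\cB$ of two categories is generated, as a thick subcategory, by the objects $A\otimes B$. The mapping complexes between these are the tensor products of the mapping complexes in $\cA$ and $\cB$, see \cite[Section~4.1]{BZFN} and \cite[Section~A.2]{GKRV}. So a bilinear functor $\bx\colon\cA\times\cB\to\cC$, exact in each variable, induces a fully faithful functor on the tensor product if the maps
\begin{equation}\label{eq.ff}
\Hom_\cA(A,A')\otimes_\Lambda\Hom_\cB(B,B')\lr\Hom_\cC(A\bx B,A'\bx B')
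\end{equation}
are isomorphisms. In that case the essential image is the thick subcategory generated by the objects $A\bx B$.

In a closed symmetric monoidal category we put $B^\vee:=\IHom(B,\mathbf 1)$ for every object $B$. An object $C$ is dualizable if and only if the canonical map
\begin{equation}\label{eq.dual}
C\otimes B^\vee\lr\IHom(B,C)
\end{equation}
is an isomorphism for all $B$. (For $B=C$ this is the usual criterion.)

\subsection{Fixed points}\label{sec.fix}
Commuting autoequivalences $\psi=(\psi_1,\ldots,\psi_r)$ of a category $\cC$ form a diagram indexed by $B\ZZ^r$. Its limit is denoted $\Fix(\cC,\psi)$, and can be formed one $\psi_i$ at a time. We use the same notation for an object with an action of $\ZZ^r$. Then $\Fix$ is the iterated homotopy fiber of the maps $\psi_i-\id$, so it is a finite limit.

Mapping complexes in $\Fix(\cC,\psi)$ are the fixed points of the mapping complexes in $\cC$. An adjoint of an equivariant functor is equivariant, and the adjunction passes to fixed points. In particular, for symmetric monoidal actions, tensor products, inner homomorphisms and duals are computed on underlying objects.

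\section{Lisse and constructible sheaves}\label{sec.sheaves}

From here until the end of Section~\ref{sec.Kuenneth}, the ring $\Lambda$ is as in Theorem~\ref{thm.main}, and we drop it from the notation. Functors are derived unless stated otherwise.

For a finite type $\F$-scheme $S$, let $\D_\cons(S)$ be the $\infty$-category of constructible complexes of $\Lambda$-modules \cite{BS15,HRS23}. Its homotopy category is $\D^b_{\mathrm{ctf}}(S,\Lambda)$ for finite $\Lambda$ and $\D^b_c(S,\Lambda)$ otherwise. The full subcategory $\D_\lis(S)$ of \emph{lisse} complexes consists of the dualizable objects. Universal homeomorphisms induce equivalences on both categories \cite[Lemma~5.4.2]{BS15}. We say that a statement holds for \emph{general} $s$ if it holds for all $\F$-points $s$ of some dense open subset of $S$.

\begin{syno}\label{syno}
Let $Z$ and $S$ be finite type $\F$-schemes, and let $\pi\colon Z\times S\to S$ be the projection.
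\begin{enumerate}[(i)]
\item\label{it.sheaves} \emph{Cohomology sheaves.} An object $M\in\D_\cons(S)$ is bounded, and its cohomology sheaves $\HH^j(M)$ are constructible, that is, locally constant with finitely presented stalks along a finite stratification. Constructible sheaves are stable under kernels, cokernels and underived tensor products. A map between them is zero if it is zero on the stalks at all $\F$-points. If $M$ is lisse, then the $\HH^j(M)$ are locally constant. In particular, a map of lisse complexes that is zero on cohomology sheaves over a dense open subset is zero on cohomology sheaves everywhere.

\item\label{it.finite} \emph{Finiteness.} The functors $\IHom$ and $\pi_*$ preserve constructible complexes. For a constructible sheaf $\cF$ one has $\HH^a(S,\cF)=0$ for $a>2\dim S$.

\item\label{it.Kuenneth} \emph{K\"unneth formulas.} For $A,A'\in\D_\cons(Z)$ and $B,B'\in\D_\cons(S)$, the natural maps
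\[
\RG(Z,A)\otimes B\lr\pi_*(A\bx B),\qquad \IHom(A,A')\bx\IHom(B,B')\lr\IHom(A\bx B,A'\bx B')
\]
are isomorphisms.

\item\label{it.gbc} \emph{Generic base change.} For $M,N\in\D_\cons(Z\times S)$, the base change map
\[
\big(\pi_*\IHom(M,N)\big)_s\lr\Hom\big(M|_{Z\times s},N|_{Z\times s}\big)
\]
is an isomorphism for general $s$.
\end{enumerate}
\end{syno}

For \eqref{it.sheaves}, see \cite[Expos\'e~IX, \S2]{SGA4}, \cite[Section~6.8]{BS15} and \cite[Theorems~4.13, 6.2]{HRS23}. For finite $\Lambda$, part \eqref{it.finite} is \cite[1.1, 1.6, 1.7]{Del77} together with \cite[Expos\'e~X, 4.3]{SGA4}, and part \eqref{it.Kuenneth} is \cite[Expos\'e~III, (1.6.4), 2.3]{SGA5}. Part \eqref{it.gbc} is Deligne's theorem \cite[1.9]{Del77} that direct images commute with base change over a dense open subset of $S$. Indeed, $\D_\cons(Z\times S)$ is generated as a thick subcategory by the objects $M=j_!\Lambda$ with $j$ \'etale of affine source, and for these $\pi_*\IHom(M,N)=(\pi j)_*j^*N$.

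The statements pass to $\cO_E$, for $E\supset\Ql$ finite, by reduction modulo powers of $\ell$, which commutes with the operations and detects isomorphisms. In the remaining cases, every constructible complex is obtained from such a ring by extension of scalars, again compatibly with the operations. See \cite[Sections~6.5--6.8]{BS15}, and also \cite[Lemma~5.3]{Ant23} for \eqref{it.gbc}.

\section{Weil sheaves}\label{sec.Weil}

We split off one factor of the product at a time. The nature of the other factors plays no role, so we work in the following generality.

\begin{situ}\label{situ}
Let $Y$ be a finite type $\Fq$-scheme. Let $Z$ be a finite type $\F$-scheme with commuting $\F$-endomorphisms $\psi_1,\ldots,\psi_r$, $r\ge0$, that are universal homeomorphisms. For a finite type $\F$-scheme $S$ we put
\[
\cC(S):=\Fix\big(\D_\cons(Z\times S),\psi^*\big),\qquad \cA:=\cC(\Spec\F),\qquad \cC(Y^\Weil):=\Fix\big(\cC(Y_\F),\phi_Y^*\big).
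\]
An object of one of these categories is called lisse if its underlying complex is lisse.
\end{situ}

\subsection{Sheaves on products as families}
An object $M\in\cC(S)$ has a \emph{fiber} $M_s\in\cA$ at every $s\in S(\F)$. For $M,N\in\cC(S)$ we define
\[
[M,N]:=\Fix\big(\pi_*\IHom(M,N),\psi\big).
\]
This lies in $\D_\cons(S)$ by Synopsis~\ref{syno}~\eqref{it.finite}, and its formation commutes with restriction to open subsets of $S$. It is characterized by the adjunction
\begin{equation}\label{eq.adj}
\Hom\big(B,[M,N]\big)\cong\Hom\big(M\otimes\pi^*B,N\big),\qquad B\in\D_\cons(S).
\end{equation}
So there are a counit $\ev\colon M\otimes\pi^*[M,N]\to N$ and composition maps $[N,P]\otimes[M,N]\to[M,P]$. The fiber of $\ev$ at $s$ is adjoint to a map
\begin{equation}\label{eq.bc}
[M,N]_s\lr\Hom_\cA(M_s,N_s),
\end{equation}
which is natural in $M$ and $N$ and compatible with composition. It is obtained from the map in Synopsis~\ref{syno}~\eqref{it.gbc} by taking fixed points. Hence \emph{\eqref{eq.bc} is an isomorphism for general $s$}.

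For $S=Y_\F$, the adjunction passes to $\phi_Y^*$-fixed points. Thus, if $M,N\in\cC(Y^\Weil)$, then $[M,N]$ is an object of $\D_\cons(Y^\Weil)$, and \eqref{eq.adj} holds for $B\in\D_\cons(Y^\Weil)$ with mapping complexes taken in $\D_\cons(Y^\Weil)$ and $\cC(Y^\Weil)$.

\subsection{Partial-Frobenius stability}
The following lemma is the reason why Frobenius matters.

\begin{lemm}\label{lem.dense}
Assume that $Y=\Spec R$ is integral. Then the points $(y,\phi_Y^m(y))$, for $y\in Y(\F)$ and $m\ge0$, are Zariski dense in $Y_\F\times Y_\F$.
\end{lemm}

\begin{proof}
This set of points is Galois stable, so its closure is defined over $\Fq$. It therefore suffices to show that an element $f\in R\otimes_\Fq R$ vanishing on it is zero. Write $f=\sum_{i=1}^k a_i\otimes b_i$ with the $b_i$ linearly independent over $\Fq$. Then $\sum_i a_ib_i^{q^m}=0$ in $R$ for all $m\ge0$. The Moore determinant $\det(b_i^{q^m})_{1\le i\le k,\,0\le m<k}$ is a product of non-trivial $\Fq$-linear combinations of the $b_i$ \cite[Section~1.3]{Gos96}, so it is non-zero. Hence all $a_i$ vanish.
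\end{proof}

For $A,A'\in\cA$ we write $A'\prec A$ if $A'$ is a retract of a finite direct sum of copies of $A$. Equivalently, $\id_{A'}$ is homotopic to a finite sum of composites $A'\to A\to A'$.

\begin{prop}\label{prop.fibers}
For every $M\in\cC(Y^\Weil)$ there is a finite direct sum $A\in\cA$ of fibers of $M$ such that $M_y\prec A$ for all $y\in Y(\F)$.
\end{prop}

\begin{proof}
By Noetherian induction, it is enough to find a non-empty open subset $U\subset Y$ and a point $y_0\in Y(\F)$ such that $M_y\prec M_{y_0}$ for all $y\in U(\F)$. So we may assume that $Y$ is affine and integral.

Let $M_1,M_2\in\cC(Y_\F\times Y_\F)$ be the two pullbacks of $M$. Composition defines a constructible sheaf
\[
Q:=\coker\Big(\HH^0[M_1,M_2]\otimes\HH^0[M_2,M_1]\lr\HH^0[M_2,M_2]\Big)
\]
on $Y_\F\times Y_\F$, where the tensor product is underived. Let $V$ be a dense open subset on which \eqref{eq.bc} is an isomorphism for the three complexes involved. For $(y_1,y_2)\in V(\F)$ we then have
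\[
Q_{(y_1,y_2)}=0\iff M_{y_2}\prec M_{y_1}.
\]
The isomorphism $M\cong\phi_Y^*M$ gives $M_y\cong M_{\phi_Y^m(y)}$ in $\cA$ for all $y$ and $m$. By Lemma~\ref{lem.dense}, the locus in $V$ where $Q$ vanishes is therefore dense. Being constructible, it contains a non-empty open subset $V'$.

Choose $y_0\in Y(\F)$ such that the open subset $W=\{y\mid(y_0,y)\in V'\}$ of $Y_\F$ is non-empty. Its image $U\subset Y$ is open. Every $y\in U(\F)$ has the form $\phi_Y^m(w)$ with $w\in W(\F)$, so that $M_y\cong M_w\prec M_{y_0}$.
\end{proof}

\section{The categorical K\"unneth formula}\label{sec.Kuenneth}

\begin{theo}\label{thm.text}
In Situation~\ref{situ}, the external tensor product
\[
\Fix\big(\D_\bullet(Z),\psi^*\big)\otimes_{\Perf_\Lambda}\D_\bullet\big(Y^\Weil\big)\lr\Fix\big(\D_\bullet(Z\times Y_\F),\psi^*,\phi_Y^*\big)
\]
is an equivalence for $\bullet\in\{\lis,\cons\}$.
\end{theo}

Theorem~\ref{thm.main} follows by induction on $n$: take $Z=(X_1\times\ldots\times X_{n-1})_\F$ with $\psi_i=\phi_{X_i}$, and $Y=X_n$.

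\subsection{Full faithfulness}
Let $A,A'\in\cA$ and $B,B'\in\D_\cons(Y^\Weil)$. The complex $\RG(Z,\IHom(A,A'))$ is perfect by Synopsis~\ref{syno}~\eqref{it.finite}. So Synopsis~\ref{syno}~\eqref{it.Kuenneth} shows that \eqref{eq.ff} is an isomorphism for the underlying complexes on $Z$ and $Y_\F$. On its source, the $\psi_i$ act through the first factor and $\phi_Y$ acts through the second. Fixed points are finite limits, so they commute with tensor products. Hence \eqref{eq.ff} is an isomorphism for the fixed point categories as well.

\subsection{Essential surjectivity}\label{sec.surj}
Let $N\in\cC(Y^\Weil)$. Choose $A\in\cA$ for $N$ as in Proposition~\ref{prop.fibers}, and put $B:=[A\bx\Lambda,N]\in\D_\cons(Y^\Weil)$. We complete the counit of \eqref{eq.adj} to a cofiber sequence in $\cC(Y^\Weil)$:
\begin{equation}\label{eq.plus}
A\bx B\stackrel{\ev}\lr N\lr N^+.
\end{equation}

\begin{lemm}\label{lem.split}
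For general $y\in Y(\F)$, the map $N_y\to N^+_y$ is zero.
\end{lemm}

\begin{proof}
For general $y$, the isomorphism \eqref{eq.bc} identifies $\ev_y$ with the evaluation map $A\otimes\Hom_\cA(A,A')\to A'$ for $A'=N_y$. The evaluation map is natural in $A'$ and has a section for $A'=A$. So it has a section whenever $A'\prec A$, in particular for $A'=N_y$.
\end{proof}

\begin{lemm}\label{lem.ghost}
Let $M=M^0\to M^1\to\ldots\to M^d$ be maps in $\cC(Y^\Weil)$ with $d\ge2\dim Y+2$. Assume that each map $[M,M^k]\to[M,M^{k+1}]$ is zero on cohomology sheaves. Then $M$ lies in the thick subcategory generated by the cones of the maps $M^k\to M^{k+1}$.
\end{lemm}

\begin{proof}
The functor $\RG(Y^\Weil,-):=\Hom(\Lambda,-)$ is the homotopy fiber of $\phi_Y^*-\id$ on $\RG(Y_\F,-)$. By Synopsis~\ref{syno}~\eqref{it.finite}, the hypercohomology spectral sequence
\[
\HH^a\big(Y^\Weil,\HH^b[M,M^k]\big)\Longrightarrow\HH^{a+b}\big(Y^\Weil,[M,M^k]\big)\stackrel{\eqref{eq.adj}}=\HH^{a+b}\Hom(M,M^k)
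\]
is therefore concentrated in $0\le a<d$. So $\HH^0\Hom(M,M^k)$ carries a natural filtration with $d$ graded pieces, and by assumption $M^k\to M^{k+1}$ induces zero on each piece. It follows that $\id_M$ maps to zero in $\HH^0\Hom(M,M^d)$. In other words, the composite $M\to M^d$ is zero. Hence $M[1]$ is a retract of its cone, which is an iterated extension of the cones of the maps $M^k\to M^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.text} for $\bullet=\cons$]
We show by induction on $\dim Y$ that every $M\in\cC(Y^\Weil)$ lies in the thick subcategory generated by external products. The case $Y=\varnothing$ is trivial. Put $d=2\dim Y+2$ and $M^0=M$. Iterating \eqref{eq.plus}, we obtain cofiber sequences
\begin{equation}\label{eq.tower}
A^k\bx B^k\lr M^k\lr M^{k+1},\qquad 0\le k<d.
\end{equation}
By Lemma~\ref{lem.split} and \eqref{eq.bc}, the $d$ maps $[M,M^k]_y\to[M,M^{k+1}]_y$ are zero for all $y$ in a dense open subset of $Y_\F$. Intersecting its finitely many Galois conjugates, we find a dense open subset $U\subset Y$ such that
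\begin{equation}\label{eq.ghost}
[M,M^k]\lr[M,M^{k+1}]\quad\text{is zero on cohomology sheaves over $U_\F$, for $0\le k<d$.}
\end{equation}

Let $j$ be the inclusion of $U$ and $i$ the inclusion of its closed complement. We use the same letters for their base changes. By Lemma~\ref{lem.ghost} applied to $U$, the object $j_!j^*M$ lies in the thick subcategory generated by the objects $j_!j^*(A^k\bx B^k)=A^k\bx j_!j^*B^k$. By induction and the formula $i_*(A\bx B)=A\bx i_*B$, the object $i_*i^*M$ also lies in the thick subcategory generated by external products. The cofiber sequence $j_!j^*M\to M\to i_*i^*M$ finishes the proof.
\end{proof}

\subsection{The lisse case}\label{sec.lisse}
It remains to see that the construction \eqref{eq.plus} preserves lisse objects.

\begin{lemm}\label{lem.lisse}
If $M,N\in\cC(Y^\Weil)$ are lisse, then so is $[M,N]$.
\end{lemm}

\begin{proof}
Let $L$ be the lisse complex on $Z\times Y_\F$ underlying $M^\vee\otimes N\in\cC(Y^\Weil)$. As $[M,N]$ is a finite limit of copies of $\pi_*L$, it suffices to show that $\pi_*L$ is dualizable.

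By the constructible case, $L$ lies in the thick subcategory of $\D_\cons(Z\times Y_\F)$ generated by external products. So the projection map $\pi_*L\otimes B'\to\pi_*(L\otimes\pi^*B')$ is an isomorphism for all $B'\in\D_\cons(Y_\F)$, since this holds for external products in place of $L$ by Synopsis~\ref{syno}~\eqref{it.Kuenneth}. For $B\in\D_\cons(Y_\F)$ we get
\[
\pi_*L\otimes B^\vee\cong\pi_*\big(L\otimes\pi^*(B^\vee)\big)\cong\pi_*\big(L\otimes(\pi^*B)^\vee\big)\cong\pi_*\IHom(\pi^*B,L)\cong\IHom(B,\pi_*L).
\]
The second isomorphism is the K\"unneth formula for $\IHom$, and the third holds because $L$ is dualizable. The composite is the canonical map \eqref{eq.dual}: both are adjoint to the map $\pi^*\pi_*L\otimes\pi^*(B^\vee\otimes B)\to L$ given by the counit and evaluation. Hence $\pi_*L$ is dualizable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.text} for $\bullet=\lis$]
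Suppose that $N$ is lisse in \eqref{eq.plus}. Then $A$ is lisse, being a sum of fibers of $N$. So $B$ is lisse by Lemma~\ref{lem.lisse}, and hence so is $N^+$. For lisse $M$, all objects in \eqref{eq.tower} are therefore lisse, and so are the $[M,M^k]$, again by Lemma~\ref{lem.lisse}. By Synopsis~\ref{syno}~\eqref{it.sheaves}, statement \eqref{eq.ghost} then holds with $U=Y$. Lemma~\ref{lem.ghost} shows that $M$ lies in the thick subcategory generated by the $A^k\bx B^k$.
\end{proof}

This completes the proof of Theorem~\ref{thm.main}.

\begin{rema}\label{rem.comparison}
In \cite{HRS}, Weil sheaves are introduced as sheaves on a Weil-pro\'etale site. Descent along the cover $\ZZ^n\times X_\F$ of the final object identifies them with fixed points \cite[Sections~4.1, 4.2]{HRS}. This translation is formal, and it matches the lisse objects. Constructible Weil sheaves are defined there as those that are lisse along a product of stratifications of the $X_i$. For $n=1$ this is equivalent to Definition~\ref{def.Weil} by Noetherian induction, since every dense open subset of $X_\F$ contains one that is defined over $\Fq$. For general $n$, such objects form a thick subcategory of the category in Definition~\ref{def.Weil} that contains all external products. By Theorem~\ref{thm.main} it is the whole category. So the agreement of the two notions \cite[Proposition~4.11]{HRS} is also a consequence of the proof above.
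\end{rema}

\subsection{Drinfeld's lemma}
By a \emph{finite Weil local system} we mean a locally constant \'etale sheaf $\cF$ of finite sets on $X_\F$, with commuting isomorphisms $\cF\cong\phi_{X_i}^*\cF$. We call it \emph{trivial} if it is isomorphic to a constant sheaf with the tautological isomorphisms. Drinfeld's lemma takes the following form.

\begin{coro}[Drinfeld]\label{cor.Drinfeld}
For every finite Weil local system $\cF$ there are finite \'etale surjections $U_i\to X_i$ such that $\cF$ is trivial on $(V_1\times\ldots\times V_n)_\F$ for all connected components $V_i\subset U_i$.
\end{coro}

\begin{proof}
Take $\Lambda=\F_\ell$ for a prime $\ell\ne p$, and apply \eqref{eq.plus} with $Y=X_n$ to the free module $N=\F_\ell[\cF]$. The map $N\to N^+$ of lisse objects is zero on cohomology sheaves by Lemma~\ref{lem.split} and Synopsis~\ref{syno}~\eqref{it.sheaves}. As $A$ lies in degree $0$, we obtain a surjection $A\bx\HH^0(B)\to N$. By induction on $n$, the sheaf $N$ is a quotient of $L_1\bx\ldots\bx L_n$, for finite Weil local systems $L_i$ of $\F_\ell$-vector spaces on the single factors.

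The \'etale fundamental group of a connected component of $X_i$ is the profinite completion of its Weil group. So $L_i$ comes from a local system on $X_i$, and there is a finite \'etale surjection $U_i\to X_i$ such that $L_i$ is trivial on each component $V_i$ of $U_i$. The partial Frobenii permute the connected components of $(V_1\times\ldots\times V_n)_\F$ transitively. Hence quotients and subobjects of a trivial Weil local system on this scheme are trivial. This applies to $N$, and then to $\cF\subset N$.
\end{proof}

\section{Weil sheaves with \texorpdfstring{$p$}{p}-torsion coefficients}\label{sec.ptorsion}

In this section, which is not needed for Theorem~\ref{thm.main}, we deduce the remaining case of \cite[Theorem~5.2]{HRS} from Corollary~\ref{cor.Drinfeld}. As in \cite[Sections~5.2, 5.5]{HRS}, the tools are compactness and Artin--Schreier theory.

\begin{theo}\label{thm.ptorsion}
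Let $\Lambda$ be a finite ring with $p^m\Lambda=0$ for some $m\ge1$. Then \eqref{eq.main} is an equivalence for $\bullet=\lis$.
\end{theo}

We abbreviate $\mathbf X:=X_1^\Weil\times\ldots\times X_n^\Weil$. Let $\cD$ be the category of partial Frobenius fixed points in the unbounded derived category of \'etale sheaves of $\Lambda$-modules on $X_\F$. It contains $\D_\lis(\mathbf X,\Lambda)$ as the full subcategory of complexes that are \'etale locally constant with perfect values \cite[Proposition~7.1]{HRS23}. The scheme $X_\F$ has finite \'etale cohomological dimension \cite[Expos\'e~X]{SGA4}, and fixed points are finite limits. So the functor $\RG(\mathbf X,-):=\Hom_\cD(\Lambda,-)$ commutes with colimits. Lisse objects, being dualizable, are therefore compact in $\cD$.

\begin{lemm}\label{lem.generators}
The category $\D_\lis(\mathbf X,\Lambda)$ is generated, as a thick subcategory, by the objects $f_*\Lambda=f_{1*}\Lambda\bx\ldots\bx f_{n*}\Lambda$, where $f$ is a product of finite \'etale maps $f_i\colon V_i\to X_i$.
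\end{lemm}

\begin{proof}
For such $f$, the functor $f_*$ is left adjoint to $f^*$. So by Corollary~\ref{cor.Drinfeld}, every finite Weil local system $\cF$ of $\Lambda$-modules is a quotient of a finite sum of objects $f_*\Lambda$. Iterating gives a left resolution of $\cF$ by such sums, and $\cF$ is the colimit in $\cD$ of its brutal truncations. A lisse object is a finite iterated extension of shifts of such $\cF$. Hence it lies in the localizing subcategory generated by the compact objects $f_*\Lambda$. As it is compact, it lies in the thick subcategory they generate \cite[Lemma~2.2]{Nee92}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ptorsion}]
By Lemma~\ref{lem.generators}, only full faithfulness remains. By the same lemma for $n=1$, it can be tested on objects $f_{i*}\Lambda$ and $f'_{i*}\Lambda$, with $f_i\colon V_i\to X_i$ and $f'_i\colon V'_i\to X_i$ finite \'etale. The mapping complex between these is $\RG((V_i\times_{X_i}V_i')^\Weil,\Lambda)$, and likewise on the product. Replacing $X_i$ by $V_i\times_{X_i}V_i'$, we have to show that
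\[
\kappa_\Lambda\colon\bigotimes_{i=1}^n\RG\big(X_i^\Weil,\Lambda\big)\lr\RG(\mathbf X,\Lambda)
\]
is an isomorphism. Since $\RG$ commutes with colimits, both $\kappa_\Lambda$ and $\kappa_\Fp$ arise from $\kappa_{\ZZ/p^m}$ by extension of scalars. The functor $-\otimes_{\ZZ/p^m}\Fp$ is conservative, so we may assume $\Lambda=\Fp$. By Mayer--Vietoris, we may also assume that each $X_i=\Spec R_i$ is affine.

Consider the complexes $K_i:=(R_i\xrightarrow{\phi_{X_i}-\id}R_i)$ in degrees $0$ and $1$, and the Koszul complex $K:=K_1\otimes_\Fq\ldots\otimes_\Fq K_n$. Let $\sigma$ denote the termwise $p$-th power map. By the Artin--Schreier sequence, $\RG(\mathbf X,\Fp)$ is the homotopy fiber of $\sigma-\id$ on $K\otimes_\Fq\F$.

Write $q=p^e$. On $K$ we have $\sigma^e=\phi_{X_1}\cdots\phi_{X_n}$, which acts as the identity on cohomology. Galois descent for $\Fq/\Fp$ gives $\HH^j(K)=H_j\otimes_\Fp\Fq$, where $H_j$ is the space of $\sigma$-invariants. On $\HH^j(K\otimes_\Fq\F)=H_j\otimes_\Fp\F$, the map $\sigma-\id$ is then surjective with kernel $H_j$. Thus the map
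\[
\RG(\mathbf X,\Fp)\otimes_\Fp\F\lr K\otimes_\Fq\F
\]
is an isomorphism, and the same holds for each single factor. These maps are induced by the ring homomorphism $\Fp\to\cO$, so they are compatible with external products. They identify $\kappa_\Fp\otimes_\Fp\F$ with the base change to $\F$ of the identity of $K_1\otimes_\Fq\ldots\otimes_\Fq K_n$.
\end{proof}

\end{document}
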